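\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\hd}{H^\infty_\delta}
\newcommand{\gd}{G_\delta}
\newcommand{\kd}{K_\delta}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{And\^o's inequality and the Oka extension theorem}
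\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $m$-tuple $\delta$ of holomorphic functions, Agler and McCarthy studied an algebra $\hd$ of functions on the analytic polyhedron $\{|\delta_l|<1,\ 1\le l\le m\}$, normed by means of commuting operators. We prove that if $\delta$ embeds a nondegenerate polyhedron in $\C^2$, with any number of faces, then $\hd$ consists of all bounded holomorphic functions. Thus And\^o's inequality holds on the polyhedron up to a constant, and every bounded holomorphic function has an Oka extension in the Schur--Agler algebra. We prove the same for every convex polytope in $\C^2$, and show that it fails for a degenerate polynomial polyhedron.
\end{abstract}

\section{Introduction}

In \cite{AMY} and \cite{AM}, operator theory was used to put bounds on the Oka extension theorem. Let $U\subseteq\C^d$ be a domain of holomorphy, let $\delta=(\delta_1,\dots,\delta_m)\in O(U)^m$, and put
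\[
\gd=\delta^{-1}(\D^m),\qquad \kd=\delta^{-1}(\overline\D{}^m).
\]
Throughout, $\kd$ is compact. For $f$ holomorphic on $\gd$, let $\|f\|_\delta$ be the supremum of $\|f(T)\|$ over the commuting diagonalizable matrix tuples $T$ with distinct joint eigenvalues in $\gd$ and with $\|\delta_l(T)\|\le1$ for all $l$. Let $\hd$ be the algebra on which this norm is finite; it is called $H^\infty_{\delta,\rm gen}$ in \cite{AM}. Agler and McCarthy proved that $\|f\|_\delta\le 1$ exactly when $f=F\circ\delta$ for a function $F$ in the Schur--Agler class of $\D^m$ (see also \cite{AT,BB}).

This gives an exact bound for the extension, but it leaves the problem of deciding which functions belong to $\hd$. In \cite{AM}, $\delta$ is called \emph{utile} if $\hd$ contains every function holomorphic near $\kd$, and utility is characterized in spectral terms. Much more is true on the bidisk, where And\^o's theorem \cite{Ando} says that $\hd$ is all of $H^\infty$. That identity underlies the realization formula and the Pick theorem for the bidisk \cite{Ag}. In this paper we shall show that it holds on all nondegenerate utile polyhedra of dimension two.

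\begin{example}\label{ex}
Let $\delta(z)=(z_1,z_2,z_1+z_2)$. The operators in question are commuting contractions $T_1,T_2$ whose sum is also a contraction. The domain $\gd$ is the intersection of three linear images of the bidisk, and And\^o's theorem bounds $\|f(T)\|$ by the supremum of $f$ over any one of them. We want a bound by the supremum over the intersection. The difficulty lies on the two circles $z_2=e^{\pm2\pi i/3}z_1$, $|z_1|=1$, where all three faces meet. There is no general inequality for three commuting contractions to fall back on, since von Neumann's inequality for triples fails with every constant \cite{VN}.
\end{example}

\subsection{Main results}

For $\xi\in\kd$ let $A(\xi)=\{l:|\delta_l(\xi)|=1\}$ be the set of \emph{active} indices.

\begin{definition}\label{nondeg}
The tuple $\delta$ is \emph{nondegenerate} if, for every $\xi\in\kd$, any $d$ or fewer of the differentials $d\delta_l(\xi)$, $l\in A(\xi)$, are linearly independent over $\C$.
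\end{definition}

Any number of faces may pass through a point, and no further transversality is assumed of them as real hypersurfaces.

\begin{theorem}\label{main}
Let $d=2$ and let $\delta$ be nondegenerate. Then $\hd=H^\infty(\gd)$ if and only if $\delta$ is utile. In that case there is a constant $C$ such that
\[
\|f\|_\infty\le\|f\|_\delta\le C\|f\|_\infty
\]
for all bounded holomorphic functions $f$ on $\gd$, scalar or operator valued.
\end{theorem}

Utility holds whenever $\delta$ is an embedding, as in Oka's theorem. It can always be arranged by appending $\eps z_1,\eps z_2$ to $\delta$, which changes neither the polyhedron nor its nondegeneracy. In Section~\ref{secfc} we deduce an And\^o inequality, a dilation theorem and a Pick theorem for $\gd$.

For convex polytopes nondegeneracy is not needed.

\begin{theorem}\label{polytope}
Let $\cP\subset\C^2$ be a compact convex polytope with nonempty interior. There is a constant $C$ with the following property. If $T_1,T_2$ are commuting Hilbert space operators and $(\langle T_1x,x\rangle,\langle T_2x,x\rangle)\in\cP$ for all unit vectors $x$, then
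\[
\|f(T_1,T_2)\|\le C\max_{\cP}\|f\|
\]
for every matrix polynomial $f$, of any size.
\end{theorem}

In general, however, some hypothesis on the faces is needed, even for functions that are known to have a bounded Oka extension.

\begin{theorem}\label{counter}
Let $\delta(s,t)=(s,\ 1-t^2,\ s+t^3,\ t/2)$, a polynomial embedding of $\C^2$. There is a scalar $F\in H^\infty(\D^4)$ such that $F\circ\delta\notin\hd$.
\end{theorem}

In Section~\ref{sech} we reduce Theorem~\ref{main} to a problem of uniform approximation. In Section~\ref{secoka} we extend bounded functions to the polydisk with a bound in the supremum norm; this works for every $d$. The central step is in Section~\ref{secthree}, where we show that one variable can be eliminated near a point at which three faces meet. Theorem~\ref{main} is proved in Section~\ref{secando}, Theorem~\ref{counter} in Section~\ref{secdeg}, and Theorem~\ref{polytope} in Sections~\ref{secando} and~\ref{secfc}.

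\subsection{Spectral Sets}

In one variable, results like Theorem~\ref{main} say that an intersection of spectral sets is a complete $K$-spectral set. Douglas and Paulsen \cite{DP} treated disjoint boundaries, and Badea, Beckermann and Crouzeix \cite{BBC} treated arbitrary finite intersections of disks. Dritschel, Est\'evez and Yakubovich \cite{DEY1,DEY2} treated finite families of test functions, using the separation of singularities of Havin and Nersessian \cite{HN}. The one-variable counterpart of Theorem~\ref{polytope} is due to B.~and F.~Delyon \cite{DD}, and Crouzeix \cite{Cr} made its constant universal.

In two variables the closest result that we know is that of Kosi\'nski and McCarthy \cite{KM}. They prove And\^o's inequality with constant $1$ on one three-faced polyhedron, the surface $x+y+z=xy+yz+zx$ in $\D^3$, by using its symmetries. Our argument uses no symmetry, and does not give their sharp constant. In three variables Theorem~\ref{main} is false for the polydisk itself \cite{VN}.

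Bounded extension to the polydisk from submanifolds in general position is due to Henkin and Polyakov \cite{HP}. Adachi, Andersson and Cho \cite{AAC} obtained such theorems from weighted integral formulas \cite{BA}, and our kernel is of the same kind. We prove the version we need in full, since we assume only Definition~\ref{nondeg}. The use of functions that are band-limited in one variable goes back to Peller \cite{Pe} and, on the polydisk, to Hartz \cite{Ha}. On the polydisk, summing over the frequency bands costs a logarithm of the degree. The point of Section~\ref{secthree} is that on a nondegenerate surface this loss can be avoided.

\section{$\hd$}\label{sech}

Functions may take values in $B(\ell^2)$, and a scalar function $f$ is identified with $fI$. Matrices, and bounded infinite rows, columns and direct sums, are regarded as $B(\ell^2)$-valued functions in the usual way. For $F=\sum F_\alpha w^\alpha$ holomorphic on $\D^m$, the Schur--Agler norm is
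\[
\|F\|_{\rm SA}=\sup\Big\|\sum_\alpha F_\alpha\otimes S^\alpha\Big\|,
\]
the supremum being over commuting $m$-tuples $S$ of strict contractions. We shall work with the formula
\begin{equation}\label{norm}
\|f\|_\delta=\inf\{\|F\|_{\rm SA}: F\circ\delta=f\text{ on }\gd\}.
\end{equation}
For scalar $f$ it agrees with the definition in the introduction, by the representation theorem in \cite[Section 3]{AM}. For operator-valued $f$ we take it as the definition. This norm is complete and submultiplicative, it dominates $\|f\|_\infty$, and $\|\oplus f_k\|_\delta\le\sup\|f_k\|_\delta$. And\^o's dilation theorem gives
\begin{equation}\label{ando}
\|F\|_{\rm SA}=\|F\|_\infty\quad\text{if $F$ depends on at most two variables.}
\end{equation}

If $\delta$ and its derivative are injective on $\kd$, then $\delta$ is utile (compare \cite[Section 4.4]{AM}). Indeed, $\delta$ maps arbitrarily small neighborhoods of $\kd$ biholomorphically onto closed submanifolds of polydisks of radius greater than $1$. By Cartan's extension theorem, a function holomorphic near $\kd$ is then $F\circ\delta$, where $F$ has absolutely summable Taylor coefficients.

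\begin{definition}
A uniformly bounded family $\cS$ of holomorphic functions on $\gd$ is \emph{tame} if for every $\eps>0$ there is a constant $C$ such that each $f\in\cS$ has an approximant $g$ with
\[
\|g\|_\delta\le C,\qquad \|f-g\|\le\eps\ \text{ on }\gd .
\]
A uniformly bounded family defined on the part of $\gd$ near $\xi\in\kd$ is \emph{tame at $\xi$} if the same holds with the second inequality required only on $\gd\cap W$. Here $W$ is a neighborhood of $\xi$ that may depend on $\eps$, but not on $f$.
\end{definition}

\begin{lemma}\label{tame}
Parts (i)--(iii) hold both for tameness and for tameness at $\xi$.
\begin{enumerate}
\item[(i)] Sums, products, scalar multiples and convex hulls of tame families are tame.
\item[(ii)] A family is tame if, for each $\eps>0$, it lies uniformly within $\eps$ of a tame family. In the local case this is required only on a neighborhood depending on $\eps$.
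\item[(iii)] Let a row $(\psi_k)$ and a column $(\psi_k')$ of scalar functions range over tame families, and let $\cS$ be tame. Then the sums $\sum_k\psi_kf_k\psi_k'$, with $f_k\in\cS$, form a tame family.
\item[(iv)] If the unit ball of $H^\infty(\gd)$ is tame, then $\|f\|_\delta\le C\|f\|_\infty$ for all $f\in H^\infty(\gd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate. In (iii), the functions $\oplus f_k$ form a tame family, and the sum is the product of the row, $\oplus f_k$, and the column. For (iv), take $\eps=1/2$, apply the hypothesis repeatedly to the remainder, and sum a geometric series.
\end{proof}

For $A\subseteq\{1,\dots,m\}$ write $\delta_A=(\delta_l)_{l\in A}$ and
\[
\X_A=\{F\circ\delta_A: F\in H^\infty(\D^A),\ \|F\|_\infty\le1\}.
\]
By \eqref{ando}, $\X_A$ is tame when $|A|\le2$.

\section{The Oka Extension Theorem for Bounded Functions}\label{secoka}

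In this section $d$ is arbitrary. For the sake of Theorem~\ref{polytope} we allow slightly more general polyhedra. Let each of $D_1,\dots,D_m$ be either $\D$ or a bounded open convex polygon. Put $D=\prod D_l$, $G=\delta^{-1}(D)$ and $K=\delta^{-1}(\overline D)$. We assume that $K$ is compact, and that Definition~\ref{nondeg} holds on $K$ with $A(\xi)=\{l:\delta_l(\xi)\in\partial D_l\}$.

\begin{theorem}\label{oka}
There are a bounded neighborhood $\Omega$ of $K$ and a constant $C$ such that every $f\in H^\infty(G)$ can be written as $f(z)=F(z,\delta(z))$, where $F\in H^\infty(\Omega\times D)$ and $\|F\|_\infty\le C\|f\|_\infty$.
\end{theorem}

The proof is given in Subsection~\ref{pfoka}. We shall use the theorem in the following form.

\begin{cor}\label{okacor}
For each $\eps>0$ there are scalar functions $e_1,\dots,e_M\in O(\Omega)$ and a constant $C$ such that every $f$ in the unit ball of $H^\infty(G)$ is uniformly within $\eps$ of a sum $\sum_{n\le M}e_n\,(F_n\circ\delta)$ with $\|F_n\|_{H^\infty(D)}\le C$.
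\end{cor}

\begin{proof}
Let $(e_n)$ be an orthonormal basis of the Bergman space of $\Omega$, and put $F_n(w)=\int_\Omega F(z,w)\overline{e_n(z)}\,dV(z)$. The error at $z$ is at most $C(\sum_{n>M}|e_n(z)|^2)^{1/2}$, which tends to $0$ uniformly on $K$.
\end{proof}

If $D=\D^m$ and $\delta$ is utile, iteration shows that $H^\infty(\gd)=H^\infty(\D^m)\circ\delta$, in every dimension.

\subsection{A Reproducing Formula}

We recall two known facts. The first follows from Cartan's Theorem B \cite{Ho}. If holomorphic functions $p_1,\dots,p_n$ on a Stein manifold have independent differentials on their common zero set, then every holomorphic function vanishing on that set is $\sum a_jp_j$ with $a_j$ holomorphic. In particular there are $h_{lr}\in O(U\times U)$ with
\begin{equation}\label{hefer}
\delta_l(\zeta)-\delta_l(z)=\sum_{r=1}^dh_{lr}(\zeta,z)(\zeta_r-z_r).
\end{equation}
We put $h_l=\sum_rh_{lr}\,d\zeta_r$.

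The second is the Bochner--Martinelli formula, as formulated in \cite{An}. For $a\in\C^d$ let $\nabla_a=\iota_a-\db$, where $\iota_a$ is contraction with $2\pi i\sum(\zeta_r-a_r)\partial/\partial\zeta_r$. This is an antiderivation. Put
\[
v_1=\frac{\partial|\zeta-a|^2}{2\pi i|\zeta-a|^2},\qquad v_n=v_1\wedge(\db v_1)^{n-1},\qquad v=v_1+\dots+v_d .
\]
The form $v_n$ has bidegree $(n,n-1)$, and its coefficients are homogeneous of degree $1-2n$ in $\zeta-a$. As currents, $\nabla_av=1-[a]$. Hence, if $g$ is a compactly supported $C^1$ sum of forms of bidegrees $(n,n)$, with scalar part $g_0$, then
\begin{equation}\label{BM}
\int g=g_0(a)+\int v\wedge\nabla_ag .
\end{equation}
Only the components of top degree are integrated.

Fix $N=d+4$. For the disk, and for a half-plane $\{\Im\ell>0\}$ with $\ell$ affine, define respectively
\[
\kappa(u,w)=\Big(\frac{1-|u|^2}{1-\bar uw}\Big)^N,\qquad
\kappa(u,w)=\Big(\frac{\ell(u)-\overline{\ell(u)}}{\ell(w)-\overline{\ell(u)}}\Big)^N
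\]
when $u,w$ are in the domain, and $\kappa=0$ when $u$ is outside it. For a polygon take the product over its sides. Let $\kappa_l$ be the function so attached to $D_l$. Direct differentiation shows that $\kappa_l(w,w)=1$, that $\partial\kappa_l/\partial\bar u=(w-u)\beta_l(u,w)$ with $\beta_l$ holomorphic in $w\in D_l$, and that the derivatives in $u,\bar u$ of order $0\le n\le d$ satisfy
\begin{equation}\label{kb}
|\partial^n\kappa_l|\le C|u-w|^{-n},\qquad|\partial^n\beta_l|\le C|u-w|^{-n-2}.
\end{equation}
For fixed $w$, both functions vanish to order at least $N-1$ as $u$ tends to $\partial D_l$. For $u$ in a compact subset of $D_l$, both are smooth in $u$ and holomorphic for $w$ in a neighborhood of $\overline{D_l}$.

From now on $\kappa_l$ and $\beta_l$ are evaluated at $(\delta_l(\zeta),w_l)$, and $f\in H^\infty(G)$ is extended by zero. By the Cauchy estimates, the product of $f$ with one factor $\kappa_l$ or $\beta_l$ for each face through a given point is of class $C^d$ near that point. Put
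\[
g_l=\kappa_l+\frac{\beta_l}{2\pi i}\,d\bar\delta_l\wedge h_l .
\]
If $z\in G$ and $w=\delta(z)$, then \eqref{hefer} gives $\nabla_zg_l=0$. So \eqref{BM} yields
\begin{equation}\label{repro}
f(z)=\int f\,g_1\wedge\dots\wedge g_m,\qquad w=\delta(z).
\end{equation}

\subsection{An Estimate off the Variety}

Fix $\xi\in K$ and let $A=A(\xi)$. Choose a small ball $B$ centered at $\xi$ with two properties. First, $\delta_l(\overline B)\subset D_l$ for $l\notin A$. Second, every $\delta_J$ with $J\subseteq A$ and $|J|\le d$ is part of a bi-Lipschitz holomorphic coordinate system on the concentric ball $3B$. For such $J$, and for arbitrary $w\in D$, put
\[
\Theta_J=\prod_{j\in J}\beta_j\prod_{l\in A\setminus J}\kappa_l,\qquad
\gamma_l=\kappa_l+\frac{\beta_l}{2\pi i}\,d\bar\delta_l\wedge d\delta_l,\qquad
\gamma=\bigwedge_{l\in A}\gamma_l .
\]

\begin{lemma}\label{est}
Let $\chi\in C_c^\infty(B)$. The following integrals are bounded by $C\|f\|_\infty\|\chi\|_{C^{d+1}}$, uniformly for $w\in D$:
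\begin{enumerate}
\item[(i)] $\int\chi f\,\Theta_J\,dV$, where $|J|<d$;
\item[(ii)] $\int\chi f\,(\delta_j-w_j)\Theta_J\,dV$, where $|J|=d$ and $j\in J$;
\item[(iii)] $\int\chi f\,\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $f$ and $\chi$ to have norm one. Let $Z$ consist of $\xi$ and of the solutions in $2B$ of the equations $\delta_J=w_J$, for $J\subseteq A$ with $|J|=d$. The cardinality of $Z$ is bounded independently of $w$. Let $\rho$ be the distance to $Z$. If $|J|=d$, then
\begin{equation}\label{far}
\max_{j\in J}|\delta_j-w_j|\ge c\rho\quad\text{on }B.
\end{equation}
This follows from the bi-Lipschitz property if $w_J\in\delta_J(2B)$; otherwise the left side is bounded below by a constant.

Take a Whitney partition of unity on $B\setminus Z$, subordinate to balls $Q$ whose radius $r$ is a small fixed multiple of the value of $\rho$ at the center. Only boundedly many of these balls have radius in any given dyadic interval. By \eqref{far}, for each $Q$ there are at most $d-1$ indices $l\in A$ such that $|\delta_l-w_l|<r$ somewhere on $Q$. Let $L$ be the set of these indices.

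\begin{claim}\label{bump}
Let $\varphi\in C_c^\infty(Q\cap B)$ have derivatives of order $n\le d$ bounded by $r^{-n}$. Then
\[
\Big\|\int\varphi f\,\Theta_J\,dV\Big\|\le Cr^{2d-2|J|}.
\]
If $|\delta_j-w_j|\ge R\ge r$ on $Q$ for some $j\in J$, the right side may be multiplied by $(r/R)^2$.
\end{claim}

To prove the claim, use holomorphic coordinates $u$ that include $u_l=\delta_l$ for $l\in L$. Let $\Psi$ be the product of $\varphi f$, the Jacobian, and the factors of $\Theta_J$ with index outside $L$. It is of class $C^d$ on the set where $u_l\in D_l$ for all $l\in L$. Since $f$ is holomorphic on $G$, \eqref{kb} shows that the derivatives of $\Psi$ of order $n$ in the variables $\bar u$ are $O(r^{-n-2|J\setminus L|})$. Under the second hypothesis there is an extra factor $(r/R)^2$. The Cauchy--Pompeiu formula for $\Psi\kappa_j$, in the variable $u_j$ with $j\in J\cap L$, reads
\[
\frac1\pi\int\Psi\beta_j\,dA(u_j)=\Psi\big|_{u_j=w_j}-\frac1\pi\int\frac{\kappa_j}{w_j-u_j}\,\frac{\partial\Psi}{\partial\bar u_j}\,dA(u_j).
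\]
Apply it successively for each $j\in J\cap L$. The support of $\Psi$ has diameter $O(r)$, so each of these variables contributes a factor $O(1)$, and each remaining variable contributes $O(r^2)$. This proves the claim.

Each ball therefore contributes $O(r^2)$ to (i). It contributes $O(R(r/R)^2)=O(r)$ to (ii), where $R=\max(r,\inf_Q|\delta_j-w_j|)$. Summing over the balls gives these two estimates.

For (iii), choose a smooth $\psi\ge0$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty]$. For $a\in Z$ put
\[
\lambda_a(\zeta)=\prod_{a'\in Z\setminus\{a\}}\psi\Big(\frac{|\zeta-a|}{|\zeta-a'|}\Big),\qquad\chi_a=\lambda_a\Big/\sum_{a'\in Z}\lambda_{a'} .
\]
The $\chi_a$ form a smooth partition of unity, with derivatives of order $n$ bounded by $C\rho^{-n}$, and $|\zeta-a|\le3\rho$ on the support of $\chi_a$. Moreover, $d\chi_a$ vanishes except where $\rho$ is comparable to the distance between two points of $Z$. Hence only boundedly many balls $Q$ meet its support.

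Apply \eqref{BM} at the point $a$ to $\chi\chi_af\gamma$. The point term is bounded. We have $\nabla_a\gamma_l=E_l\beta_l\,d\bar\delta_l$, where, with $\eps_l=\delta_l(a)-w_l$,
\[
E_l(\zeta)=\delta_l(\zeta)-w_l-\delta_l'(\zeta)(\zeta-a)=\eps_l+O(|\zeta-a|^2).
\]
It remains to bound
\[
\int f\,v\wedge\db(\chi\chi_a)\wedge\gamma
\qquad\text{and}\qquad
\int\chi\chi_af\,E_l\beta_l\;v\wedge d\bar\delta_l\wedge\bigwedge_{j\in A\setminus\{l\}}\gamma_j .
\]
On the balls that matter, $|\zeta-a|$ is comparable to $r$, so $v_n$ has size $r^{1-2n}$.

In the first integral $v_n$ is multiplied by terms $\Theta_J$ with $|J|=d-n$. By Claim~\ref{bump}, a ball contributes $O(1)$ if it meets the support of $d\chi_a$, and $O(r)$ otherwise.

In the second integral $|J|=d-n+1$ and $l\in J$. If $|\eps_l|$ exceeds a large multiple of $r$, then $|\delta_l-w_l|\ge|\eps_l|/2$ on $Q$. So a ball contributes at most
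\[
C\,\frac{|\eps_l|+r^2}{r}\,\min\Big(1,\frac r{|\eps_l|}\Big)^2\ \le\ Cr+C\min\Big(\frac{|\eps_l|}r,\frac r{|\eps_l|}\Big).
\]
In both cases the sum over the balls is bounded.
\end{proof}

\subsection{The Proof of the Extension Theorem}\label{pfoka}

Cover $K$ by finitely many balls $B$ as above, and insert a partition of unity into \eqref{repro}. It suffices to extend one term $\int\chi f\,g_1\wedge\dots\wedge g_m$. This term is a sum
\[
\sum_{J\subseteq A,\ |J|\le d}\ \int\chi f\,c_J(\zeta,z)\,\Theta_J\,dV,\qquad w=\delta(z),
\]
in which the inactive factors have been absorbed into $c_J$. The coefficients $c_J$ are smooth, and holomorphic for $z$ in a neighborhood of $K$. If $|J|<d$ we simply let $w$ be a free variable in $\Theta_J$. The result is holomorphic in $(z,w)$, and is bounded by Lemma~\ref{est}(i).

For $|J|=d$ let $\Delta_J(\zeta)$ be the Jacobian determinant of $\delta_J$, and let $H_J=\det(h_{jr})_{j\in J,\,r\le d}$. Then $c_J=c_d\,\kappa'\,\overline{\Delta_J}H_J$, where $c_d$ is a constant and $\kappa'(\zeta,z)$ is the product of the inactive $\kappa_l$. With the same constant, the top degree part of $\gamma$ is $c_d\sum_{|J|=d}|\Delta_J|^2\Theta_J\,dV$.

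By \eqref{hefer}, $H_J(\zeta,\zeta)=\Delta_J(\zeta)$, while $H_J(\zeta,z)=0$ if $\delta_J(\zeta)=\delta_J(z)$ and $\zeta\ne z$. Put $e=\prod_{|J|=d}H_J/\Delta_J$. Then $H_J-e\Delta_J$ vanishes wherever $\delta_J(\zeta)=\delta_J(z)$, and so
\[
H_J=e\Delta_J+\sum_{j\in J}\big(\delta_j(\zeta)-\delta_j(z)\big)a_{Jj},\qquad a_{Jj}\in O(B\times U).
\]
The terms with $|J|=d$ therefore add up to the value at $w=\delta(z)$ of
\[
\int\chi\kappa'e\,f\gamma+c_d\sum_{J,\,j\in J}\int\chi\kappa'\,\overline{\Delta_J}\,a_{Jj}\,f\,(\delta_j-w_j)\Theta_J\,dV .
\]
This is holomorphic in $(z,w)$. By Lemma~\ref{est}(ii) and (iii), it is bounded by $C\|f\|_\infty$ on $\Omega\times D$ when $\Omega$ is a small enough neighborhood of $K$. This completes the proof of Theorem~\ref{oka}.

\section{Three Faces}\label{secthree}

We return to $\gd$, and assume from now on that $d=2$.

\begin{prop}\label{local}
Let $\xi\in\kd$, and let $A\subseteq A(\xi)$ have at least three elements. Suppose that the differentials $d\delta_l(\xi)$, $l\in A$, are pairwise independent, and that $\X_{A'}$ is tame for every proper subset $A'$ of $A$. Then $\X_A$ is tame at $\xi$.
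\end{prop}

We may assume that $1,2,3\in A$. Let $\HH$ be the upper half-plane. For $l\in A$, compose $\delta_l$ with a M\"obius map from $\D$ onto $\HH$ that sends $\delta_l(\xi)$ to $0$, and call the result $w_l$. We use the same letters for the coordinates of $\HH^A$. A function of these coordinates is regarded as a function on $\gd$ by substitution. Write
\[
y_l=\Im w_l,\qquad\Sigma=w_1+w_2+w_3,\qquad y=\Im\Sigma,
\]
\[
\Pi_\rho=\{w\in\HH^A:|w_1|,|w_2|,|w_3|<\rho\}.
\]

\subsection{Decomposition by the Lowest Frequency}

\begin{lemma}\label{dec}
Fix $\rho>0$, and assume the hypotheses of Proposition~\ref{local}.
\begin{enumerate}
\item[(a)] A uniformly bounded family of holomorphic functions on $\Pi_\rho$ that do not depend on $w_3$ is tame at $\xi$.
\item[(b)] Let $n\in\{1,2\}$, and let $H$ be holomorphic on $\Pi_\rho$ with $\|H\|\le y^{-n}$. Then
\[
H=R+\sum_{k\ge0}2^{kn}e^{i2^k\Sigma}H_k\quad\text{on }\Pi_{\rho/4},
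\]
where $R$ is holomorphic on $\Pi_{\rho/4}$, the $H_k$ are holomorphic on $\HH^A$, and $\|R\|,\|H_k\|\le C$. The $H_k$ belong to a tame family. Neither $C$ nor this family depends on $H$ or $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_0\in C_c^\infty(-\rho/2,\rho/2)$ equal $1$ on $[-\rho/4,\rho/4]$, and put
\[
\chi(a+ib)=\big(\chi_0(a)+ib\chi_0'(a)-\tfrac12b^2\chi_0''(a)\big)\chi_0(b).
\]
Then $\chi=1$ for $|u|\le\rho/4$, and $|\db\chi(u)|\le C(\Im u)^2$. For $h$ holomorphic on $\HH\cap\{|u|<\rho\}$ we use Vitushkin's localization
\[
\mathcal Vh=\chi h-\mathcal Rh,\qquad\mathcal Rh(u)=\frac1\pi\int_\HH\frac{h(\zeta)\,\db\chi(\zeta)}{u-\zeta}\,dA(\zeta).
\]
If $\|h\|\le1+(\Im u)^{-2}$, then $\|\mathcal Rh\|\le C$, the function $\mathcal Rh$ is holomorphic on the full disk $|u|<\rho/4$, and $\mathcal Vh$ is holomorphic on $\HH$.

For (a), observe that if $h$ is bounded, then $\mathcal Vh+\mathcal Rh(0)$ is bounded on $\HH$ and differs from $h$ by $O(|u|)$ near $0$. Doing this in $w_1$ and then in $w_2$, we approximate the given functions, to within $O(|w_1|+|w_2|)$, by elements of a fixed multiple of $\X_{A\setminus\{3\}}$.

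For (b), apply $\mathcal V$ in each of $w_1,w_2,w_3$. On $\Pi_{\rho/4}$ this changes $H$ by a bounded function. So we may assume that $H$ is holomorphic on $\HH^A$ and $\|H\|\le C(1+y^{-n})$.

Choose $\varphi$ whose Fourier transform $\hat\varphi(t)=\int\varphi(x)e^{-itx}dx$ is smooth, equals $1$ on $[-2,2]$, and is supported in $[-4,4]$. Let
\[
L_kh(u)=\int h(u-2^{-k}x)\varphi(x)\,dx,
\]
and let $L_k^l$ be this operator acting in $w_l$. Moving the contour to $\Im x=-1$ gives $\|L_k^lH\|_\infty\le C2^{kn}$. Put $Q_k=\prod_{l=1}^3(1-L_k^l)$. Then $R=H-Q_0H$ is bounded, $Q_kH\to0$ pointwise, and
\[
(Q_k-Q_{k+1})H=\sum_{l=1}^3\ \prod_{j<l}(1-L^j_{k+1})\prod_{l<j\le3}(1-L_k^j)\ (L_{k+1}^l-L_k^l)H .
\]
The $l$th summand is bounded by $C2^{kn}$. Its Fourier spectrum lies in $[2^{k+1},\infty)$ in each of the three variables, and in $[2^{k+1},2^{k+3}]$ in $w_l$. It therefore equals $2^{kn}e^{i2^k\Sigma}H_{kl}$, where $\|H_{kl}\|\le C$ on $\HH^A$, and $H_{kl}$ has spectrum in $[1,7]$ as a function of $u=2^kw_l$. Put $H_k=\sum_lH_{kl}$.

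It remains to show that the $H_{kl}$ form a tame family. Choose $\sigma$ with $\hat\sigma$ smooth, equal to $1$ near $[1,7]$, and supported in $[1/2,8]$. A bounded function $h$ with spectrum in $[1,7]$ is entire, and Poisson summation gives
\[
h(u)=\tfrac12\sum_{j\in\mathbb Z}\ \frac1{u-j/2+i}\ \cdot\ h(j/2)\ \cdot\ (u-j/2+i)\,\sigma(u-j/2).
\]
Since $\sigma$ decreases rapidly in $\overline\HH$, the outer factors form a row and a column that are bounded holomorphic functions of the single variable $u\in\HH$. For $h=H_{kl}$, the middle factors lie in a fixed multiple of $\X_{A\setminus\{l\}}$. Now apply Lemma~\ref{tame}(iii).
\end{proof}

\subsection{The Proof of Proposition~\ref{local}}

We first compare our surface with one that is defined over the reals. Near $\xi$ we have $w_3=\Lambda(w_1,w_2)$ for a convergent power series $\Lambda$ vanishing at $0$. At $\xi$ there is a relation $\sum_{l=1}^3c_l\,dw_l=0$, and no $c_l$ is zero. Multiply it by a constant so that no $\Re c_l$ is zero. Two of these three real numbers have the same sign. After relabeling and scaling, we may assume that
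\[
\Re c_1\cdot\Re c_2>0,\qquad c_3=1-i\lambda\quad(\lambda\in\mathbb R).
\]
Let $\phi$ be the power series whose coefficients are the real parts of those of $c_3\Lambda$. Let $q$ be the one whose coefficients are the imaginary parts of those of $\Lambda$. Then
\[
\Lambda-\phi=cq\quad\text{with }c=i-\lambda,\qquad\partial_j\phi(0)=-\Re c_j\quad(j=1,2).
\]
Both $\phi$ and $q$ are real on $\mathbb R^2$. So on $\Pi_\rho$, for small $\rho$, we have $|\Im q|\le C_1(y_1+y_2)$, and one of $\pm\Im\phi$ is comparable to $y_1+y_2$.

Put $P=w_3-\phi(w_1,w_2)$. On $\gd$ near $\xi$ we have $P=cq$. Taking imaginary parts gives $\Re q=y_3-\Im\phi+\lambda\Im q$. Thus, after increasing $C_1$,
\begin{equation}\label{onG}
P=cq\quad\text{and}\quad|q|\le C_1y\qquad\text{on $\gd$ near }\xi .
\end{equation}

Let $F$ be in the unit ball of $H^\infty(\HH^A)$. We shall decrease $\rho$ finitely many times, independently of $F$.

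Suppose first that $\Im\phi$ is comparable to $y_1+y_2$. For a function $H$, let $H^\flat$ be the result of substituting $\phi(w_1,w_2)$ for $w_3$.

\begin{claim}\label{divide}
If $H$ is holomorphic on $\Pi_\rho$, $\|H\|\le y^{-n}$ with $n\in\{0,1\}$, and $H^\flat=0$, then $\|H/P\|\le Cy^{-n-1}$ on a smaller $\Pi_{\rho'}$.
\end{claim}

Indeed, where $|P|\ge\frac12\Im\phi$ we have $y_3\le3|P|$ and $y_1+y_2\le C|P|$, so the estimate holds. On the disk $|w_3-\phi|\le\frac12\Im\phi$, the function $y$ is comparable to $\Im\phi$, and the estimate follows from the maximum principle in $w_3$.

By the claim, $F=F^\flat+PH$ with $\|H\|\le C/y$. Decompose $H$ by Lemma~\ref{dec}(b) with $n=1$, and put
\[
H^\sharp=R^\flat+\sum_k2^ke^{i2^k\Sigma}H_k^\flat .
\]
Then $\|H^\sharp\|\le C/y$, and $H^\sharp=H$ where $w_3=\phi$. A second application of the claim gives $H=H^\sharp+P\tilde H$ with $\|\tilde H\|\le C/y^2$. Decompose $\tilde H$ by Lemma~\ref{dec}(b) with $n=2$, and write $s_k=2^kq$. By \eqref{onG}, on $\gd$ near $\xi$ we obtain
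\begin{equation}\label{expand}
F=F^\flat+O(|q|)+\sum_{k\ge0}e^{i2^k\Sigma}\big(cs_kH_k^\flat+c^2s_k^2\tilde H_k\big).
\end{equation}

Suppose instead that $-\Im\phi$ is comparable to $y_1+y_2$. Then $\Im P$ is comparable to $y$ on $\Pi_\rho$, so Lemma~\ref{dec}(b) applies directly to $\tilde H=F/P^2$. We get \eqref{expand} without the terms marked $\flat$. In this case those terms are to be omitted in what follows.

Next we insert a damping factor. The function $\Phi(s)=(\sin s/s)^2$ satisfies
\[
|1-\Phi(s)^2|\le C|s|e^{4|s|},\qquad|\Phi(s)|\le Ce^{2|\Im s|}(1+|s|)^{-2}.
\]
Let $0<\eta\le1/(8C_1)$, and multiply the $k$th term of \eqref{expand} by $\Phi(\eta s_k)^2$. By \eqref{onG}, on $\gd$ near $\xi$ this changes the sum by at most
\[
C\eta\sum_k\big((2^ky)^2+(2^ky)^3\big)e^{-2^ky/2}\le C'\eta .
\]
Since also $q(\xi)=0$, Lemma~\ref{tame}(ii) shows that it suffices to prove, for fixed $\eta$, that the functions $F^\flat$ plus the modified sum form a family that is tame at $\xi$.

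Put $\tau_k=\Phi(\eta s_k)e^{i2^{k-1}(w_1+w_2)}$, a function of $w_1,w_2$ only. Everywhere on $\Pi_\rho$, and not just on the surface, we have $|\tau_k|\le C(1+\eta|s_k|)^{-2}$. Hence
\begin{equation}\label{summable}
\sum_k|s_k\tau_k|\le C/\eta\quad\text{on }\Pi_\rho .
\end{equation}
We have $\Phi(\eta s_k)^2e^{i2^k\Sigma}=\tau_k^2e^{i2^kw_3}$. Also, on $\gd$ near $\xi$,
\[
e^{i2^kw_3}=e^{i2^k\phi}+ics_kE_k,\qquad E_k=\int_0^1e^{i2^ktw_3}\,e^{i2^k(1-t)\phi}\,dt .
\]
So $F^\flat$ plus the modified sum equals
\[
\Big[F^\flat+c\sum_ks_k\tau_k^2e^{i2^k\phi}H_k^\flat\Big]
+c^2\sum_k(s_k\tau_k)\big(iE_kH_k^\flat+e^{i2^kw_3}\tilde H_k\big)(s_k\tau_k).
\]

The function in square brackets does not depend on $w_3$, and it is bounded on $\Pi_\rho$ by \eqref{summable}. Lemma~\ref{dec}(a) applies to it. That lemma also applies to the row and the column with entries $s_k\tau_k$, to the $H_k^\flat$, and to the functions $e^{i2^k(1-t)\phi}$, which occur only when $\Im\phi>0$. Each $E_k$ is a uniform limit of its Riemann sums near $\xi$. So by Lemma~\ref{tame}(i) and (ii), the middle factors in the last sum form a family that is tame at $\xi$. Lemma~\ref{tame}(iii) now completes the proof of Proposition~\ref{local}.

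\section{And\^o's Theorem on Analytic Polyhedra}\label{secando}

\subsection{From Local to Global}

\begin{prop}\label{global}
Let $\delta$ be utile and let $A\subseteq\{1,\dots,m\}$. Suppose that $d\delta_i\wedge d\delta_j(\xi)\ne0$ whenever $\xi\in\kd$ and $i,j$ are distinct elements of $A\cap A(\xi)$. Then $\X_A$ is tame.
\end{prop}

\begin{proof}
We use induction on $|A|$. The case $|A|\le2$ is \eqref{ando}. Let $|A|\ge3$, and fix $\eps>0$.

\begin{claim}\label{fiber}
There are $\eta>0$ and $C_0$ such that, for every $f\in4^{|A|}\X_A$ and every $\omega\in\T^A$, there is $g_\omega$ with $\|g_\omega\|_\delta\le C_0$ and
\[
\|f(z)-g_\omega(z)\|\le\eps\quad\text{if }z\in\gd\text{ and }\max_{l\in A}|\delta_l(z)-\omega_l|<\eta .
\]
\end{claim}

By compactness of $\T^A$, it is enough to prove this for a fixed $\omega$. The fiber $\kd\cap\delta_A^{-1}(\omega)$ is compact and discrete, so it is a finite, possibly empty, set $\{\xi_j\}$. Proposition~\ref{local} and the induction hypothesis provide functions $g_j$, with $\|g_j\|_\delta$ bounded independently of $f$, that are within $\eps/2$ of $f$ near $\xi_j$. Choose polynomials $p_j$ equal to $1$ at $\xi_j$ and to $0$ at the other points of the fiber. They lie in $\hd$ because $\delta$ is utile. The function $g_\omega=\sum p_jg_j$ is within $\eps$ of $f$ on a neighborhood of the fiber that does not depend on $f$. This neighborhood contains all points of $\kd$ at which $\delta_A$ is close enough to $\omega$, and the claim follows.

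Let $F$ be in the unit ball of $H^\infty(\D^A)$. Let $V_n^l$ be the de la Vall\'ee Poussin mean in $w_l$. It has norm at most $3$, reproduces the terms of degree at most $n$, and produces polynomials of degree less than $2n$. Writing $w^n=\prod_{l\in A}w_l^n$, we have
\[
\prod_{l\in A}(1-V_n^l)F=w^nF',\qquad\|F'\|_\infty\le4^{|A|}.
\]
The difference $F-w^nF'$ is a finite sum of powers of one variable multiplied by uniformly bounded holomorphic functions of the others. For fixed $n$, these differences give a tame family, by the induction hypothesis.

It remains to approximate $\delta_A^nf$, where $f=F'\circ\delta_A$. For $\omega\in\T^A$ with all $\omega_l^{n+1}=1$, put
\[
\theta_\omega(w)=\prod_{l\in A}\omega_l^n\Big(\frac1{n+1}\sum_{j=0}^n(\bar\omega_lw_l)^j\Big)^2 .
\]
Orthogonality of characters gives $\sum_\omega\theta_\omega=w^n$ and $\sum_\omega|\theta_\omega|\le1$ on $\D^A$. Summing the geometric series shows that the $\omega$ with $\max_l|w_l-\omega_l|\ge\eta$ contribute at most $4|A|/(n\eta^2)$ to $\sum_\omega|\theta_\omega(w)|$. Hence
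\[
\Big\|\delta_A^nf-\sum_\omega(\theta_\omega\circ\delta_A)\,g_\omega\Big\|_\infty\le\eps+(4^{|A|}+C_0)\frac{4|A|}{n\eta^2}.
\]
Neither $\eta$ nor $C_0$ depends on $n$, so we can fix $n$ for which the right side is at most $2\eps$. The approximant is then bounded in $\hd$ independently of $F$. Now apply Lemma~\ref{tame}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Utility is clearly necessary. If $\delta$ is utile, then $\X_{\{1,\dots,m\}}$ is tame by Proposition~\ref{global}, and the functions $e_n$ of Corollary~\ref{okacor} belong to $\hd$. By that corollary the unit ball of $H^\infty(\gd)$ is tame. The theorem follows from Lemma~\ref{tame}(iv).
\end{proof}

\subsection{Convex Polytopes}

Adjacent facets of a polytope may have normals that are proportional over $\C$. To deal with them we use a special case of the Havin--Nersessian theorem \cite{HN}. We give a formula, in order to see that it respects holomorphic parameters.

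\begin{lemma}\label{sep}
Let $D$ be a bounded convex polygon, and let $\HH_j$ be the half-planes containing $D$ that are determined by its sides. There are bounded linear maps $h\mapsto h_j$ from $H^\infty(D)$ to $H^\infty(\HH_j)$ such that $h=\sum h_j$. They act on Banach space valued functions as well.
\end{lemma}

\begin{proof}
Choose a smooth partition of unity $\chi_j$ on $D$ as follows. The function $\chi_j$ vanishes near every boundary point that is not on the closed $j$th side, and near an endpoint $a$ of that side it depends only on $\arg(\zeta-a)$. Extend $\chi_jh$ by zero to $\HH_j$. Let
\[
k(u,\zeta)=\frac1{u-\zeta}+\frac1{u-(2a-\zeta)}
\]
if $\zeta$ is in a small disk about a vertex $a$, and let $k(u,\zeta)=1/(u-\zeta)$ otherwise. Put
\[
h_j(u)=\chi_j(u)h(u)-\frac1\pi\int_Dk(u,\zeta)\,h(\zeta)\,\db\chi_j(\zeta)\,dA(\zeta).
\]
Then $\sum h_j=h$. The function $h_j$ is holomorphic on $\HH_j$, because $2a-\zeta\notin\overline{\HH_j}$ when $a$ is on the $j$th side. It is bounded because, taking $a=0$, the integral $\int_\C|u|\,|u^2-\zeta^2|^{-1}|\zeta|^{-1}dA(\zeta)$ is finite and independent of $u\ne0$.
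\end{proof}

Let $\cP$ be as in Theorem~\ref{polytope}. Each facet inequality of $\cP$ is a condition on the value of one complex linear form. So there are pairwise independent linear forms $u_1,\dots,u_p$, with $p\ge2$, such that $\cP=\bigcap u_\nu^{-1}(\overline{D_\nu})$, where $D_\nu$ is the interior of the polygon $u_\nu(\cP)$. Write the half-planes determined by the sides of $D_\nu$ as $\{\Im\ell_{\nu j}>0\}$, and put
\begin{equation}\label{cayley}
\delta_{\nu j}=\frac{\ell_{\nu j}\circ u_\nu-i}{\ell_{\nu j}\circ u_\nu+i}
\end{equation}
on the convex domain $U$ where all $\Im\ell_{\nu j}\circ u_\nu>-1$. Then $\kd=\cP$ and $\gd$ is its interior. Since $\delta$ is an embedding, it is utile.

\begin{theorem}\label{poly2}
For the tuple \eqref{cayley}, there is a constant $C$ such that $\|f\|_\delta\le C\|f\|_\infty$ for all $f\in H^\infty(\gd)$.
\end{theorem}

\begin{proof}
Corollary~\ref{okacor} applies to $u=(u_1,\dots,u_p)$ and $D=\prod D_\nu$. So it suffices to show that the functions $F\circ u$, for $F$ in the unit ball of $H^\infty(D)$, form a tame family. Apply Lemma~\ref{sep} in each variable. This writes $F\circ u$ as a finite sum of elements of fixed multiples of families $\X_A$, where $A$ contains exactly one index $(\nu,j)$ for each $\nu$. Each such $A$ satisfies the hypothesis of Proposition~\ref{global}.
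\end{proof}

\section{A Degenerate Polyhedron}\label{secdeg}

The example in Theorem~\ref{counter} has two sheets which, after rescaling, merge into a doubled copy of the plane $w_3=w_1$. We therefore need triples that violate von Neumann's inequality and satisfy $(S_3-S_1)^2=0$. The next lemma supplies them. It implies the theorem of \cite{VN}, for which we claim no priority. The operator $S_3$ has the Foguel--Hankel form used in \cite{Pe,Ha}. All functions in this section are scalar.

\begin{lemma}\label{double}
For each $n\ge1$ there is a polynomial $F_n$, with $|F_n|\le16$ on $\D^3$, such that every $F\in O(\D^3)$ with $\partial_3F=\partial_3F_n$ on $\{w_3=w_1\}$ satisfies $\|F\|_{\rm SA}\ge\sqrt n/48$.
\end{lemma}

\begin{proof}
For $1\le k\le n$ let $\gamma_k=(2^k,2^{n-k})$, and let $p_k$ be the average of the monomials of degree $2^{k-1}$ in $w_1,w_3$. Put
\[
F_n=(w_3-w_1)\sum_{k=1}^n2^k\,w_2^{2^{n-k}}p_k^2 .
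\]
With $t_k=2^k|w_3-w_1|$ we have $|p_k|\le\min(1,4/t_k)$, so $|F_n|\le\sum\min(t_k,16/t_k)\le16$. Also $\partial_3F_n(z_1,z_2,z_1)=h(z)$, where $h=\sum_k2^kz^{\gamma_k}$.

Let $\mathcal H$ be the Hilbert space of formal power series in $z_1,z_2$ with $\|u\|^2=\sum\omega(\alpha)|u_\alpha|^2$, where
\[
\omega(\alpha)=\frac1{1+2^{-n}\alpha_1\alpha_2}+\frac1n\sum_{k=1}^n\frac1{1+2^{-k}\alpha_1}.
\]
Since $\omega$ is nonincreasing in each index, the multiplications $M_1,M_2$ by $z_1,z_2$ are commuting contractions. Put $\rho(\alpha)=\omega(\alpha)-\omega(\alpha_1+1,\alpha_2)$ and
\[
\|u\|_\rho^2=\sum\rho(\alpha)|u_\alpha|^2=\|u\|^2-\|M_1u\|^2 .
\]
If $0\le t\le1$ and $0\le ta\le1$, then $(1+ta)^{-1}-(1+ta+t)^{-1}\ge t/6$. Applying this to the two parts of $\omega$ gives
\[
\sum_{k:\ \alpha\le\gamma_k}2^{-k}\le6n\rho(\alpha),\qquad
\sum_{k:\ \alpha\le\gamma_k,\ 2\alpha_2\ge2^{n-k}}2^{-k}\le24\rho(\alpha).
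\]
Define $L(u)=(24\sqrt n)^{-1}\sum_k2^{-k}u_{\gamma_k}$. If $\alpha+\beta=\gamma_k$, then one of $2\alpha_2,2\beta_2$ is at least $2^{n-k}$. Splitting the sum accordingly and using the Cauchy--Schwarz inequality, we get
\[
|L(uv)|\le\frac{2\sqrt{24\cdot6n}}{24\sqrt n}\|u\|_\rho\|v\|_\rho=\|u\|_\rho\|v\|_\rho .
\]

Define $X$ by $\langle Xu,v\rangle=L(uv^\circ)$, where $v^\circ$ has the conjugate coefficients. Then $XM_j=M_j^*X$, so the operators
\[
S_1=\begin{pmatrix}M_1^*&0\\0&M_1\end{pmatrix},\quad
S_2=\begin{pmatrix}M_2^*&0\\0&M_2\end{pmatrix},\quad
S_3=\begin{pmatrix}M_1^*&X\\0&M_1\end{pmatrix}
\]
commute, and $(S_3-S_1)^2=0$. The first two are contractions. So is the third, because
\begin{align*}
|\langle S_3(x\oplus u),v\oplus x'\rangle|&\le\|x\|\|M_1v\|+\|u\|_\rho\|v\|_\rho+\|M_1u\|\|x'\|\\
&\le\|x\oplus u\|\,\|v\oplus x'\|.
\end{align*}
For $F$ as in the statement and $r<1$, the upper right corner of $F(rS)$ is $rXh(rM_1,rM_2)$. Test it on the vector $1$, which has $\|1\|^2=2$, and let $r\to1$. This gives $2\|F\|_{\rm SA}\ge|L(h)|=\sqrt n/24$.
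\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that $F\circ\delta\in\hd$ for all $F\in H^\infty(\D^4)$. By the closed graph theorem, $\|F\circ\delta\|_\delta\le C\|F\|_\infty$. For $0<a<1$ let
\[
\mu_a(w)=\frac{w+1-a}{1+(1-a)w}.
\]
For fixed $w\in\D$, the numbers $|1-\mu_a(w)|$, $1-|\mu_a(w)|$ and $|\mu_a'(w)|$ are comparable to $a$. For $0<r<1$ put
\[
\delta^r=(\mu_{r^5}^{-1}\circ\delta_1,\ \mu_{r^4}^{-1}\circ\delta_2,\ \mu_{r^5}^{-1}\circ\delta_3,\ \delta_4).
\]
The Schur--Agler norm is invariant under M\"obius maps in each variable. So, for fixed $n$, there are functions $\Psi_r$ on $\D^4$ with $\|\Psi_r\|_{\rm SA}\le16C+1$ such that $\Psi_r-F_n$ vanishes on $\delta^r(\gd)$. Along a sequence $r\to0$ they converge locally uniformly to a function $\Psi$ with the same bound.

Fix $z\in\D^2$. Put $s=\mu_{r^5}(z_1)$, and choose $t$ with $1-t^2=\mu_{r^4}(z_2)$. Then $|t|$ is comparable to $r^2$, so $(s,\pm t)\in\gd$ for small $r$. The two points
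\[
\delta^r(s,\pm t)=\big(z_1,\ z_2,\ \mu_{r^5}^{-1}(s\pm t^3),\ \pm t/2\big)
\]
tend to $(z_1,z_2,z_1,0)$. Their third coordinates differ by an amount comparable to $r$, and their fourth by $O(r^2)$. It follows that $\partial_3(\Psi-F_n)(z_1,z_2,z_1,0)=0$. Lemma~\ref{double}, applied to $\Psi(\cdot,0)$, gives $\sqrt n/48\le16C+1$. This is false for large $n$.
\end{proof}

Theorem~\ref{poly2} shows that some degeneracies are harmless, and Theorem~\ref{counter} shows that others are not. We leave the following open.

\begin{question}
For which degenerate utile $\delta$ in dimension two is $\hd=H^\infty(\gd)$?
\end{question}

\section{Functional Calculus}\label{secfc}

Let $\delta$ be nondegenerate and utile in dimension two, or else let it be the tuple \eqref{cayley}. Let $C$ be the constant of Theorem~\ref{main} or Theorem~\ref{poly2}. We write $\sigma(T)$ for the Taylor spectrum, and use the Taylor functional calculus \cite{Ta}.

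\begin{theorem}\label{fc}
Let $T$ be a commuting pair on a Hilbert space $\mathcal H$, with $\sigma(T)\subset\gd$ and $\|\delta_l(T)\|\le1$ for all $l$. Then
\[
\|f(T)\|\le C\|f\|_\infty
\]
for every matrix-valued $f\in H^\infty(\gd)$. Moreover, there are an invertible $Y$ with $\|Y\|\|Y^{-1}\|\le C$, and a commuting normal pair $N$ on a larger space with $\sigma(N)\subseteq\partial\gd$, such that
\[
Yf(T)Y^{-1}=P_{\mathcal H}f(N)|_{\mathcal H},\qquad f\in O(U).
\]
\end{theorem}

\begin{proof}
If $f=F\circ\delta$, then $F(r\delta)\to f$ locally uniformly on $\gd$ as $r\uparrow1$. By continuity of the functional calculus, $f(T)=\lim F(r\delta(T))$. So $\|f(T)\|\le\|f\|_\delta\le C\|f\|_\infty$.

Thus $f\mapsto f(T)$ is a unital homomorphism, with completely bounded norm at most $C$, on the subalgebra $O(U)|_{\partial\gd}$ of $C(\partial\gd)$. By Paulsen's theorem it is similar to a completely contractive homomorphism, by a similarity of condition number at most $C$. By Arveson's theorem the latter dilates to a representation of $C(\partial\gd)$. See \cite[Chapters 7 and 9]{Pa} for both results.
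\end{proof}

\begin{proof}[Proof of Theorem~\ref{polytope}]
Translate so that $0$ is an interior point of $\cP$, and let $0<r<1$. Each operator $\ell_{\nu j}(u_\nu(rT))$ has imaginary part bounded below by a positive constant. So each $\delta_{\nu j}(rT)$ is a contraction, and $\sigma(rT)\subset\gd$ by the spectral mapping theorem. Apply Theorem~\ref{fc} to $rT$ and let $r\to1$.
\end{proof}

Finally, Pick interpolation on $\gd$ is decided, up to the factor $C$, by a semidefinite program.

\begin{cor}
Let $\lambda_1,\dots,\lambda_n$ be distinct points of $\gd$, and let $a_1,\dots,a_n\in\C$. Let $M$ be the infimum of the $t>0$ for which there are positive semidefinite matrices $\Gamma^l$ with
\[
t^2-a_i\bar a_j=\sum_l\big(1-\delta_l(\lambda_i)\overline{\delta_l(\lambda_j)}\big)\Gamma^l_{ij},\qquad1\le i,j\le n.
\]
Then the least norm of a function $f\in H^\infty(\gd)$ with $f(\lambda_i)=a_i$ for all $i$ lies between $M/C$ and $M$.
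\end{cor}

\begin{proof}
By the representation theorem in \cite[Section 3]{AM}, applied to the set $\{\lambda_1,\dots,\lambda_n\}$, the matrices exist exactly when there is an interpolating function with $\|f\|_\delta\le t$. Now use $\|f\|_\infty\le\|f\|_\delta\le C\|f\|_\infty$.
\end{proof}

\end{document}
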